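\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand\D{\partial}

\begin{document}

\title[SPDEs with superlinear noise]{On the boundedness and explosion of solutions of SPDEs with superlinear noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove $L_\infty$-estimates for semilinear parabolic SPDEs whose noise coefficient grows like an arbitrary power of the solution. The leading coefficients are only measurable, gradient noise is allowed, and no relation between the growth and the dimension is required. In particular, the equation $du=\Delta u\,dt+|u|^\gamma dW$ on a bounded domain in $\R^d$ does not explode for any $\gamma>1$ if the homogeneous noise $W$ has a continuous covariance. For the Riesz covariance $|x|^{-\beta}$ we show that it does explode, with positive probability, as soon as $\gamma>1+(2-\beta)/(2d)$. This matches the known range of non-explosion and extends Mueller's critical exponent $3/2$ to every dimension.
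\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is concerned with the semilinear stochastic partial differential equation (SPDE)
\begin{equation}\label{SPDE}
du_t=(L_tu_t+f_t(u_t))\,dt+(M^k_tu_t+g^k_t(u_t))\,dw^k_t,\qquad u_0=\psi,
\end{equation}
on a bounded Lipschitz domain $Q\subset\R^d$, with zero boundary values. Here
$$
L_tu=\D_j(a^{ij}_t\D_iu)+b^i_t\D_iu,\qquad M^k_tu=\sigma^{ik}_t\D_iu
$$
have bounded measurable coefficients, and $g_t(x,u)$ grows like $|u|^\gamma$ for some $\gamma>1$. Repeated indices $i,j\in\{1,\dots,d\}$ and $k\geq1$ in such expressions are summed. We ask whether the noise can make the solution unbounded in finite time. The model case is the stochastic heat equation
\begin{equation}\label{SHE}
du_t=\Delta u_t\,dt+|u_t|^\gamma\,dW_t,
\end{equation}
where the Gaussian noise is white in time and has spatial covariance $R$. Without the space variable such questions are settled by the tests of Feller and Khasminskii (see \cite{KS}, \cite{Kha}). For instance, $dy=|y|^\gamma dw$ never explodes.

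For \eqref{SHE} with space-time white noise in dimension one the answer is different. There is no explosion for $\gamma<3/2$ by \cite{M91} (see also \cite{Kry}). Explosion with positive probability was proved for large $\gamma$ in \cite{MS} and for all $\gamma>3/2$ in \cite{M00}, and it was excluded for $\gamma=3/2$ in \cite{S25}. In higher dimensions the noise has to be coloured. Suppose that $R(x,y)$ behaves like $|x-y|^{-\beta}$, where $\beta=0$ stands for a bounded covariance. A peak of height $h$ and width $r$ feels the noise before it is flattened by the Laplacian if $h^{2\gamma-2}r^{2-\beta}\geq1$. Such peaks can have arbitrarily small mass precisely when $\gamma$ exceeds
\begin{equation}\label{gammac}
\gamma_c=1+\frac{2-\beta}{2d}.
\end{equation}
Non-explosion with coloured noise was studied in \cite{CH}, and in \cite{SZ} it was proved up to and including $\gamma_c$. These arguments rest on a bound for the total mass, and so they stop at $\gamma_c$. It is known that moments can become infinite \cite{Chow}, but this happens for $dy=|y|^\gamma dw$ as well and says nothing about the paths. To the best of our knowledge, it has not been known what happens for $\gamma>\gamma_c$, either for Riesz kernels or for general smooth covariances.

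The same barrier appears for the general equation \eqref{SPDE}. For linear equations with measurable coefficients, Dareiotis and Gerencs\'er \cite{DG} obtained $L_\infty$-estimates under the classical parabolicity condition; see \cite{DG2} and \cite{ASV} for the subsequent work on continuity. They applied their estimates to monotone drifts $f$ of arbitrary growth, with $g$ independent of $u$. Superlinear $g$ can be treated if the drift is dissipative enough, as in \cite{S22} and \cite{AV}. In terms of the Khasminskii expression
\begin{equation}\label{Khas}
rf(r)+\frac{\eta-1}{2}|g(r)|^2,
\end{equation}
the energy method of \cite{AV} needs an upper bound for some $\eta\geq\max\{2,d(\gamma-1)\}$, since $L_{d(\gamma-1)}$ is the scaling critical space.

In the present paper we show that the behaviour beyond this barrier is decided by the spatial continuity of the noise. If $g$ is continuous in $x$ as an $\ell_2$-valued function, then a strict bound on \eqref{Khas} for \emph{some} $\eta>0$ is sufficient. The solution is then bounded, for every $\gamma$ and $d$, and its supremum has a finite moment of order $\eta$ (Theorem \ref{thm:main}). At positive times the bound does not depend on the initial condition. In particular, \eqref{SHE} never explodes if the noise is homogeneous with continuous covariance, although scaling suggests the threshold $1+1/d$. If a power is added to the drift, the SPDE explodes exactly when Feller's test predicts it, apart from one borderline case that we leave open (Theorem \ref{thm:feller}). So a local multiplicative noise prevents the blow-up of the semilinear heat equation in every dimension. For results of this type with a noise that depends on a norm of the solution we refer to \cite{BMX}.

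Without continuity the scaling prediction is correct. For covariances comparable to $|x-y|^{-\beta}$ we prove explosion for all $\gamma>\gamma_c$ (Theorem \ref{thm:riesz}), so that the exponent in \cite{SZ} is sharp for these noises. For every $\gamma>1+1/d$ we also find a bounded measurable noise coefficient that leads to explosion (Theorem \ref{thm:measurable}). These two proofs use the idea of \cite{MS} and \cite{M00} of comparing the peaks of the solution with a branching process.

We now fix the notation. We work on a complete filtered probability space $(\Omega,\mathscr F,(\mathscr F_t)_{t\geq0},P)$ satisfying the usual conditions, with predictable $\sigma$-algebra $\mathscr P$ and independent $\mathscr F_t$-Wiener processes $w^k$. We write $(\cdot,\cdot)$ for the inner product of $L_2(Q)$, and $|\cdot|_p$ and $\|\cdot\|_p$ for the norms of $L_p(Q)$ and $L_p([0,T]\times Q)$. The norm and the inner product of $\ell_2$ are denoted by $|\cdot|$ and by a dot, and $Mu=(M^ku)_{k\geq1}$. The Lebesgue measure of a set $S$ is $|S|$. The letter $N$ stands for positive constants whose value need not be the same at each occurrence.

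Section \ref{sec:main} contains the assumptions and the main estimate. The tools for its proof are prepared in Section \ref{sec:prelim}, and the proof is carried out in Section \ref{sec:proof}. The three theorems on the stochastic heat equation are stated and proved in Section \ref{sec:she}.

\section{Formulation and Main Results}\label{sec:main}

Fix $T>0$, $K\geq1$ and $\gamma>1$. All inequalities in the following assumptions are required for all values of the variables.

\begin{assumption}[Parabolicity]\label{as:coef}
The real-valued functions $a^{ij}$, $b^i$ and the $\ell_2$-valued functions $\sigma^i$ are $\mathscr P\times\mathscr B(Q)$-measurable and bounded by $K$. There is a $\lambda>0$ such that
$$
\Big(a^{ij}_t(x)-\frac12\sigma^{ik}_t(x)\sigma^{jk}_t(x)\Big)\xi_i\xi_j\geq\lambda|\xi|^2,\qquad \xi\in\R^d.
$$
\end{assumption}

\begin{assumption}\label{as:fg}
The functions $f$ and $g$ are $\mathscr P\times\mathscr B(Q)\times\mathscr B(\R)$-measurable, with values in $\R$ and $\ell_2$, and the following hold.

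i) On bounded sets of $r$, the function $f_t(x,r)$ is Lipschitz in $r$, uniformly in $(\omega,t,x)$. Moreover, $|f_t(x,0)|+|g_t(x,0)|\leq K$ and
$$
|g_t(x,r)-g_t(x,r')|\leq K(1+|r|+|r'|)^{\gamma-1}|r-r'|.
$$

ii) There is a non-decreasing function $\varpi$ with $\varpi(0+)=0$ such that
$$
|g_t(x,r)-g_t(y,r)|\leq\varpi(|x-y|)|r|^\gamma+K(1+|r|).
$$

iii) $\psi$ is $\mathscr F_0$-measurable with values in $L_2(Q)$, and $|\psi|_\infty<\infty$ almost surely.
\end{assumption}

\begin{assumption}[Khasminskii condition]\label{as:kha}
There are $\eta>0$ and $\nu>0$ such that
$$
rf_t(x,r)+\frac{\eta-1}{2}|g_t(x,r)|^2\leq K-\nu|r|^{2\gamma}.
$$
\end{assumption}

For $\eta<1$ the noise term has the favourable sign. For example, let $f=0$ and $g(x,r)=|r|^\gamma e(x)$, where $e:\bar Q\to\ell_2$ is continuous and does not vanish. Then the conditions on $f$ and $g$ hold for every $\eta\in(0,1)$. By the \emph{structure} of the equation we mean the collection $d,Q,T,K,\lambda,\gamma,\varpi,\eta,\nu$.

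\begin{definition}\label{def:sol}
A solution of \eqref{SPDE} is an adapted, continuous, $L_2(Q)$-valued process $(u_t)_{t\in[0,T]}$ such that

i) almost surely $u\in L_2([0,T];H^1_0(Q))$ and $\|u\|_\infty<\infty$;

ii) for each $\phi\in C_c^\infty(Q)$, almost surely, for all $t\leq T$,
\begin{align*}
(u_t,\phi)=(\psi,\phi)&+\int_0^t\big[-(a^{ij}_s\D_iu_s,\D_j\phi)+(b^i_s\D_iu_s+f_s(u_s),\phi)\big]ds\\
&+\int_0^t(M^k_su_s+g^k_s(u_s),\phi)\,dw^k_s.
\end{align*}
\end{definition}

By the continuity in $L_2(Q)$ we have $\|u\|_\infty=\sup_{t\leq T}|u_t|_\infty$. Throughout the paper we set
$$
\kappa=\gamma-1,\qquad t_\psi=(1+|\psi|_\infty)^{-2\kappa}.
$$

\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:coef}, \ref{as:fg} and \ref{as:kha} hold. Then \eqref{SPDE} has a unique solution $u$. For every $\alpha>1/(2\kappa)$,
\begin{equation}\label{eq:main}
\E\sup_{t\leq T}\big((t+t_\psi)^\alpha|u_t|_\infty\big)^\eta\leq N,
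\end{equation}
where $N$ depends only on $\alpha$ and the structure.
\end{theorem}

\begin{remark}
Since $N$ does not depend on $\psi$ or on the probability space, \eqref{eq:main} also holds conditionally on $\mathscr F_0$. Hence, for all $\varepsilon>0$ and $s\in(0,T]$,
$$
\E\|u\|_\infty^\eta\leq N\,\E(1+|\psi|_\infty)^{\eta+\varepsilon},\qquad
\E\sup_{s\leq t\leq T}|u_t|^\eta_\infty\leq Ns^{-\varepsilon-\eta/(2\kappa)},
$$
with $N$ depending only on $\varepsilon$ and the structure. In the example above this covers all moments of order less than one. The first moment is in general infinite, see Remark \ref{rem:moment}.
\end{remark}

Let us describe the idea of the proof. By the estimate of \cite{DG} it is enough to control $|u_t|_p$ for one large $p$. It\^o's formula for $|u_t|_p^p$ produces the term $|u|^{p+2\kappa}$ with a large positive coefficient, and nothing absorbs it. We use instead a smoothed version of the Lorentz quasi-norm
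$$
\int_0^\infty r^{\eta-1}|\{u_t>r\}|^\theta\,dr,\qquad 0<\theta\ll1.
$$
A noise that does not depend on $x$ preserves the order of the values of $u$. It therefore moves the level $r$ of each level set like the solution of an ordinary stochastic equation, for which $r^\eta$ is a Lyapunov function. In the computation this shows up as an integration by parts with respect to the level. The errors caused by the smoothing carry a factor $\theta$ or the width of the smoothing. Those caused by the dependence on $x$ are small after localisation in space. The quasi-norm controls $|u_t|_p$ for $p<\eta/\theta$, so taking $\theta$ small also gives the high integrability that we need.

\section{Preliminaries}\label{sec:prelim}

We start with the case $r=q=d+2$ of Theorem 2.1 in \cite{DG}.

\begin{theorem}\label{thm:DG}
Let Assumption \ref{as:coef} hold. Let $f^0$ and $g^0$ be predictable, real-valued and $\ell_2$-valued respectively, let $v_0$ be $\mathscr F_0$-measurable, and suppose that $\E(|v_0|_2^2+\|f^0\|_2^2+\|g^0\|_2^2)<\infty$. Then the $L_2$-solution of
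$$
dv_t=(L_tv_t+f^0_t)\,dt+(M^k_tv_t+g^{0k}_t)\,dw^k_t
$$
with zero boundary values satisfies, for every $\mu>0$,
$$
\E\|v\|_\infty^\mu\leq N\,\E\big(|v_0|_\infty^\mu+\|f^0\|_{d+2}^\mu+\|g^0\|_{2d+4}^\mu\big),
$$
where $N=N(\mu,d,K,\lambda,|Q|,T)$.
\end{theorem}

We use It\^o's formula for functionals $\int_Q\chi\,\Xi(v_t)\,dx$, with the divergence term integrated by parts. Here $\chi$ is smooth on $\bar Q$, the process $v$ has one or two components, each of them an almost surely bounded $L_2$-solution of an equation as in Theorem \ref{thm:DG}, and $\Xi\in C^2$ satisfies $\nabla\Xi(0)=0$. If the second derivatives of $\Xi$ are bounded, this formula is a case of the one in Section 3 of \cite{KIto}. The general case follows by stopping.

\subsection*{The truncated equations}
Suppose that the assumptions of Theorem \ref{thm:main} hold and that $|\psi|_\infty\leq n_0$ for a constant $n_0\geq1$. For $n\geq n_0$ let $f^n$ and $g^n$ be obtained from $f$ and $g$ by replacing $r$ with $(-n)\vee r\wedge n$. These functions are bounded and Lipschitz in $r$. By \cite{KR} the corresponding equation has a unique $L_2$-solution $u^n$, and $\E\|\nabla u^n\|_2^2<\infty$. By Theorem \ref{thm:DG} all moments of $\|u^n\|_\infty$ are finite. In particular $u^n$ is continuous in $L_p(Q)$ for every $p<\infty$. Define the stopping times
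$$
\tau_n=\inf\Big\{t:\int_Q(|u^n_t|-n)_+^2\,dx>0\Big\}\wedge T.
$$
On $[0,\tau_n]$ we have $|u^n|\leq n$, and $u^n$ satisfies \eqref{SPDE}. Two solutions of a Lipschitz equation up to a stopping time agree up to that time. Hence $u^{n+1}=u^n$ on $[0,\tau_n]$ and $\tau_n\leq\tau_{n+1}$.

The next lemma passes from $L_p$ to $L_\infty$ with an arbitrarily small loss in the exponents.

\begin{lemma}\label{lem:sup}
Let $\alpha>\alpha'>1/(2\kappa)$ and $\eta'>\eta$. There are $p\geq2$ and $N$, depending only on these numbers and the structure, such that for all $n\geq n_0$ and all stopping times $\tau\leq T$,
$$
\E\sup_{t\leq\tau}\big((t+t_\psi)^\alpha|u^n_t|_\infty\big)^\eta\leq N+N\,\E\sup_{t\leq\tau}\big((t+t_\psi)^{\alpha'}|u^n_t|_p\big)^{\eta'}.
$$
\end{lemma}

\begin{proof}
Write $u=u^n$, $h_t=(t+t_\psi)^\alpha$ and $U=hu$. Choose $q\geq3$ so large that
$$
\alpha q-1\geq\alpha'(q+2\kappa),\qquad \eta(q+2\kappa)/q\leq\eta'.
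$$
Let $\Theta(r)=(r-(T+1)^\alpha)_+^q$. Then $\Theta(U_0)=0$, because $|U_0|\leq1$, and $u>1$ wherever $\Theta(U)>0$. For $r\geq1$ we have $f^n(r)\leq Nr^{1+2\kappa}$ and $|g^n(r)|\leq Nr^{1+\kappa}$, with $N$ independent of $n$. Set
$$
E=\Theta'(U)\Big(\frac{\alpha U}{t+t_\psi}+hf^n(u)\Big)-\Theta''(U)\Big(a^{ij}\D_iU\D_jU-\frac12|MU+hg^n(u)|^2\Big).
$$
By parabolicity and Young's inequality the last bracket is at least $-Nh^2|g^n(u)|^2$. Consequently both $E$ and $|\Theta'(U)hg^n(u)|$ are at most
$$
N(t+t_\psi)^{\alpha q-1}u_+^{q+2\kappa}\leq N\big((t+t_\psi)^{\alpha'}u_+\big)^{q+2\kappa}=:\bar f.
$$
Let $v$ solve the equation in Theorem \ref{thm:DG} with $v_0=0$, $f^0=\mathbf 1_{t\leq\tau}\bar f$ and $g^0=\mathbf 1_{t\leq\tau}\Theta'(U)hg^n(u)$. It is almost surely bounded. For $y=\Theta(U)-v$, It\^o's formula for the pair $(U,v)$ shows that on $[0,\tau]$ the drift of $\int_Qy_+^3\,dx$ is
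$$
\int_Q\Big[-6y_+\Big(a^{ij}\D_iy\D_jy-\frac12|My|^2\Big)+3y_+^2(b^i\D_iy+E-\bar f)\Big]dx\leq N\int_Qy_+^3\,dx.
$$
So $e^{-Nt}\int_Qy_+^3\,dx$, stopped at $\tau$, is a non-negative local supermartingale starting from zero. Therefore $\Theta(U)\leq v$ on $[0,\tau]$. Theorem \ref{thm:DG} with $\mu=\eta/q$ now gives the claim for $u_+$, with $p=(2d+4)(q+2\kappa)$. The process $-u$ solves an equation with the same structure, which takes care of $u_-$.
\end{proof}

\subsection*{The Lyapunov functional}
The rest of this section is deterministic. Let $m\geq4$ be an integer, $\theta=2/m$ and $\delta\in(0,1/2]$. Define the convex function $\Phi\in C^2(\R)$ by
$$
\Phi(1)=\Phi'(1)=0,\qquad \Phi''(z)=\Big(\frac{(z-1)_+}{\delta}\wedge1\Big)^{m-2}.
$$

\begin{lemma}\label{lem:Phi}
For all $z\in\R$ the following hold.
\begin{enumerate}[i)]
\item $\frac12(z-1-\delta)_+^2\leq\Phi\leq\frac12(z-1)_+^2$ and $(\Phi')^2\leq2\Phi\Phi''$. In particular $\Phi(e)\geq1/2$.
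\item $(z-1)\Phi'+(z-1)^2\Phi''\leq2m\delta\,\Phi'+16\Phi$.
\item $\Phi''\leq N(m,\delta)\Phi^{1-\theta}$, and $\Phi''\leq8\Phi$ if $z\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bounds on $\Phi$ follow from $\mathbf 1_{z\geq1+\delta}\leq\Phi''\leq\mathbf 1_{z\geq1}$. Since $\Phi''$ is non-decreasing, $\Phi'(z)^2=2\int_1^z\Phi'\Phi''\leq2\Phi(z)\Phi''(z)$. Since $\Phi''(z)/(z-1)^{m-2}$ is non-increasing for $z>1$, we have $(z-1)\Phi''\leq(m-1)\Phi'$. This gives ii) for $z\leq1+2\delta$. For larger $z$ the left-hand side of ii) is at most $2(z-1)^2\leq16\Phi$. Finally, $\Phi''$ is a constant multiple of $\Phi^{1-\theta}$ on $[1,1+\delta]$ and is constant afterwards, and $\Phi(2)\geq1/8$.
\end{proof}

Let $s_0\geq1$, let $v$ be a bounded measurable function on $Q$, and let $0\leq\varphi\leq1$ be smooth. For $s\in\R$ put $z=e^{-s}v$ and
\begin{equation}\label{eq:AFJ}
\begin{gathered}
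I[\,\cdot\,]=\int_Q\varphi^m(\,\cdot\,)\,dx,\qquad A(s)=I[\Phi(z)],\\
F(s)=A(s)^\theta,\qquad J=\int_{s_0}^\infty e^{(\eta+2\kappa)s}F(s)\,ds.
\end{gathered}
\end{equation}
The function $F$ is non-increasing and vanishes for large $s$. If $A(s)=0$, then the integrals multiplying $A^{\theta-1}$ below vanish too, and the products are read as zero.

\begin{lemma}\label{lem:levels}
Suppose that $\theta\leq\eta/4$. Then
\begin{align}
\int_{s_0}^\infty e^{\eta s}A^{\theta-1}I\big[|v|^{2\kappa}\Phi(z)\big]\,ds&\leq N(\eta,\kappa)\,J,\label{eq:lev1}\\
A^{\theta-1}I[\Phi''(z)]&\leq N(m,\delta)\,F(s-1),\label{eq:lev2}\\
A^{\theta-1}\int_Q\varphi^{m-2}\Phi(z)\,dx&\leq\Big(\int_Q\Phi(z)\,dx\Big)^\theta.\label{eq:lev3}
\end{align}
\end{lemma}

It is essential that the constant in \eqref{eq:lev1} does not depend on $m$ and $\delta$.

\begin{proof}
Let $S_0=\{1<z<e^2\}$ and $S_j=\{e^{j+1}\leq z<e^{j+2}\}$ for $j\geq1$. On $S_j$ we have $|v|\leq e^{s+j+2}$ and, by Lemma \ref{lem:Phi} i), $\Phi(z)\leq e^{2j+4}\Phi(e^{-j}z)$. Since $I[\mathbf 1_{S_j}\Phi(z)]\leq A$ and $\theta<1$,
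$$
A^{\theta-1}I[\mathbf 1_{S_j}\Phi(z)]\leq I[\mathbf 1_{S_j}\Phi(z)]^\theta\leq e^{(2j+4)\theta}F(s+j).
$$
After the substitution $s+j\mapsto s$, the left-hand side of \eqref{eq:lev1} is thus at most $e^{4\kappa+2}\sum_{j\geq0}e^{(2\theta-\eta)j}J$, and $2\theta-\eta\leq-\eta/2$.

By Lemma \ref{lem:Phi} and H\"older's inequality,
$$
I[\Phi''(z)]\leq N(m,\delta)A^{1-\theta}I[\mathbf 1_{z>1}]^\theta,\qquad I[\mathbf 1_{z>1}]\leq2A(s-1),
$$
which proves \eqref{eq:lev2}. For \eqref{eq:lev3} apply H\"older's inequality to $\varphi^{m-2}\Phi=(\varphi^m\Phi)^{1-\theta}\Phi^\theta$.
\end{proof}

Now let $(\varphi_l)$ be a finite family of smooth functions with $0\leq\varphi_l\leq1$ and $\max_l\varphi_l=1$ on $Q$. Denote the corresponding quantities in \eqref{eq:AFJ} by $F_l$ and $J_l$. Note that
\begin{equation}\label{eq:cover}
\Big(\int_Q\Phi(z)\,dx\Big)^\theta\leq\sum_lF_l(s).
\end{equation}
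Our Lyapunov functional is
\begin{equation}\label{eq:V}
V=V(v)=1+\sum_l\int_{s_0}^\infty\rho(s)F_l(s)\,ds,\qquad\rho(s)=e^{\eta s}\big((s-s_0)\wedge1\big)^2.
\end{equation}

\begin{lemma}\label{lem:V}
Let $p\geq2$ and $\theta\leq\eta/(2p)$. With a constant $N$ that does not depend on $v$,
\begin{gather*}
|v_+|_p^\eta+\sum_lF_l(s_0-1)\leq NV,\qquad V\leq N(1+|v|_\infty)^\eta,\\
V^{1+2\kappa/\eta}\leq N\Big(1+\sum_lJ_l\Big).
\end{gather*}
\end{lemma}

\begin{proof}
Let $s\geq s_0+2$. Restricting the integral in \eqref{eq:V} to $[s-1,s]$ and using \eqref{eq:cover}, we get $V\geq e^{\eta(s-1)}(\frac12|\{v>e^{s+1}\}|)^\theta$. As $V\geq1$ and $|Q|<\infty$, it follows that $r^\eta|\{v>r\}|^\theta\leq NV$ for all $r>0$. Since $p<\eta/\theta$, this gives $|v_+|_p^\eta\leq NV$. Next,
\begin{equation}\label{eq:Fbound}
F_l(s)\leq e^{-2\theta s}|v_+|_2^{2\theta}\leq Ne^{-2\theta s}V^{2\theta/\eta},
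\end{equation}
which bounds $F_l(s_0-1)$. The first inequality in \eqref{eq:Fbound} also gives the upper bound for $V$, because $2\theta<\eta$ and $F_l(s)=0$ when $e^s\geq|v|_\infty$. Finally, split the integral in \eqref{eq:V} at an arbitrary $s_1\in\R$. By \eqref{eq:Fbound},
$$
V\leq1+Ne^{(\eta-2\theta)s_1}V^{2\theta/\eta}+e^{-2\kappa s_1}\sum_lJ_l.
$$
Take $e^{\eta s_1}=cV$, with $c>0$ so small that the middle term is at most $V/2$. This proves the last claim if $V\geq4$, and otherwise the claim is trivial.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The main step is the following estimate for the solutions of the truncated equations.

\begin{proposition}\label{prop:Lp}
Let the assumptions of Theorem \ref{thm:main} hold, with $|\psi|_\infty\leq n_0$. Let $p\geq2$ and $\alpha>1/(2\kappa)$. Then for all $n\geq n_0$ and all stopping times $\tau\leq\tau_n$,
$$
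\E\big((\tau+t_\psi)^\alpha|u^n_\tau|_p\big)^\eta\leq N,
$$
where $N$ depends only on $p$, $\alpha$ and the structure.
\end{proposition}

\begin{proof}
By symmetry it suffices to estimate the positive part of $u=u^n$. We use three parameters $m$, $\delta$ and $\epsilon\in(0,1)$, which will be chosen in this order. For $r\geq1$ let $G_t(x,r)=g_t(x,r)/r$. By Assumption \ref{as:fg} i),
\begin{equation}\label{eq:G}
|G|+r|\D_rG|\leq Nr^\kappa
\end{equation}
for almost all $r\geq1$. Cover $\bar Q$ by finitely many small balls with centres $x_l\in Q$. Let $\varphi_l$ be equal to one on the $l$-th ball and vanish outside its double. By Assumptions \ref{as:fg} ii) and \ref{as:kha} we can take the balls so small, and $s_0\geq1$ so large, that for $r\geq e^{s_0}$ and $x\in Q\cap\operatorname{supp}\varphi_l$
\begin{equation}\label{eq:choice}
|G_t(x,r)-G_t(x_l,r)|\leq\epsilon r^\kappa,\qquad
\frac{f_t(x,r)}{r}+\frac{\eta-1}{2}|G_t(x,r)|^2\leq-\frac\nu2r^{2\kappa}.
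\end{equation}
In this proof $N$ depends only on the structure, $N_1$ may also depend on $m$ and $\delta$, and $N_2$ may in addition depend on $p$, $\alpha$, $\epsilon$, $s_0$ and the $\varphi_l$. None of them depends on $n$ or $\psi$. We require from the start that $\theta=2/m\leq\eta/(2p)$, so that Lemmas \ref{lem:levels} and \ref{lem:V} apply.

\emph{Step 1: It\^o's formula.} Fix $l$, drop it from the notation, and use \eqref{eq:AFJ} with $v=u_t$, $t\leq\tau_n$ and $s\geq s_0$. The functions $\Phi,\Phi',\Phi''$ are evaluated at $z=e^{-s}u_t$. All integrands below therefore vanish outside $\{z>1\}$, and on this set $u>e^s\geq e^{s_0}$. Define the $\ell_2$-valued functions
$$
\bar G(s)=G_t(x_l,e^s),\qquad D=Mz+z(G_t(x,u)-\bar G),\qquad B(s)=I[\Phi'D].
$$
The noise coefficient of $z$ is $e^{-s}(Mu+g(u))=z\bar G+D$. It follows that $\D_sD=-D-z\D_s\bar G$. Together with $\D_sz=-z$ this gives
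\begin{equation}\label{eq:ids}
\begin{gathered}
I[z\Phi']=-\D_sA,\qquad I[z^2\Phi'']=(\D_s+1)\D_sA,\\
I[z\Phi''D]=-(\D_s+1)B+\D_sA\,\D_s\bar G.
\end{gathered}
\end{equation}
Here $A$ is twice continuously differentiable in $s$, and $\bar G$ and $B$ are locally Lipschitz, for almost all $(\omega,t)$.

For $\iota>0$ let $\Psi(A)=(A+\iota)^\theta-\iota^\theta$ and $\tilde F=\Psi(A)$. The derivatives $\Psi'$ and $\Psi''$ are evaluated at $A$. We have
$$
0<\Psi'\leq\theta A^{\theta-1},\qquad\Psi''\leq0,\qquad \tilde F\leq F,\qquad\lim_{\iota\to0}\tilde F=F.
$$
By It\^o's formula, for fixed $s$ the process $A$ has the noise coefficient $B-\bar G\D_sA$ and the drift
$$
I[z\Phi'f/u]+\frac12|\bar G|^2I[z^2\Phi'']+\bar G\cdot I[z\Phi''D]+\mathcal E,
$$
where
$$
\mathcal E=I\Big[\Phi''\Big(\frac12|D|^2-a^{ij}\D_iz\D_jz\Big)\Big]+\int_Q\Phi'\big(\varphi^mb^i-a^{ij}\D_j(\varphi^m)\big)\D_iz\,dx.
$$
Let $\mathcal D$ be the drift of $\tilde F$. It is $\Psi'$ times the drift of $A$, plus $\frac12\Psi''|B-\bar G\D_sA|^2$. Expanding the square and inserting \eqref{eq:ids}, we find
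\begin{equation}\label{eq:key}
\begin{split}
\mathcal D={}&(\D_s+1)\Big(\frac12|\bar G|^2\D_s\tilde F\Big)-\bar G\cdot(\D_s+1)(\Psi'B)\\
&+\frac12\Psi''|B|^2+\Psi'I[z\Phi'f/u]+\Psi'\mathcal E.
\end{split}
\end{equation}
We drop the term with $\Psi''$, multiply by $\rho$, and integrate by parts over $(s_0,\infty)$. There are no boundary terms, since $\rho(s_0)=0$ and $A$ and $B$ vanish for $s\geq\log n$. Recall that $-\D_s\tilde F=\Psi'I[z\Phi']\geq0$, and that $\rho'=\eta\rho$ outside $[s_0,s_0+1]$. We obtain
\begin{equation}\label{eq:afterparts}
\begin{split}
\int\rho\mathcal D\,ds\leq{}&\int\rho\Psi'\Big\{I\Big[z\Phi'\Big(\frac fu+\frac{\eta-1}2|\bar G|^2\Big)\Big]+\mathcal E\Big\}ds\\
&+\int\big(\D_s(\rho\bar G)-\rho\bar G\big)\cdot\Psi'B\,ds+N_2F(s_0).
\end{split}
\end{equation}

\emph{Step 2: the error terms.} By \eqref{eq:G},
$$
|G_t(x,u)-G_t(x,e^s)|\leq Nu^\kappa(1-z^{-\kappa})\leq Nu^\kappa(z-1)/z.
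$$
Together with \eqref{eq:choice} this shows that on $\{z>1\}\cap\operatorname{supp}\varphi$
\begin{equation}\label{eq:diff}
z|G_t(x,u)-\bar G|\leq Nu^\kappa(z-1+\epsilon).
\end{equation}
Using \eqref{eq:G} and \eqref{eq:choice} again, we get
\begin{equation}\label{eq:gain}
z\Big(\frac fu+\frac{\eta-1}2|\bar G|^2\Big)\leq u^{2\kappa}\Big(-\frac\nu2z+N(z-1+\epsilon)\Big).
\end{equation}
By parabolicity and \eqref{eq:diff}, there is a $c_1=c_1(d,K,\lambda)>0$ such that
\begin{equation}\label{eq:parab}
\Big(\frac12+c_1\Big)|D|^2-a^{ij}\D_iz\D_jz\leq-\frac\lambda2|\nabla z|^2+Nu^{2\kappa}(z-1+\epsilon)^2.
\end{equation}
Since $(\Phi')^2\leq2\Phi\Phi''$, the last integral in $\mathcal E$ is at most
\begin{equation}\label{eq:cutoff}
\frac\lambda2I[\Phi''|\nabla z|^2]+N_2\int_Q\varphi^{m-2}\Phi\,dx.
\end{equation}
By \eqref{eq:lev3} and \eqref{eq:cover}, the second term in \eqref{eq:cutoff} contributes at most $N_2V$ to \eqref{eq:afterparts}, where $V=V(u_t)$. Next, $|B|^2\leq2A\,I[\Phi''|D|^2]$ by the Cauchy--Schwarz inequality. Also $(\rho')^2\leq N\rho e^{\eta s}$, so that $|\D_s(\rho\bar G)-\rho\bar G|^2\leq N\rho e^{(\eta+2\kappa)s}$ by \eqref{eq:G}. As $\Psi'A\leq\theta F$, Young's inequality gives
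\begin{equation}\label{eq:Bterm}
\int\big(\D_s(\rho\bar G)-\rho\bar G\big)\cdot\Psi'B\,ds\leq c_1\int\rho\Psi'I[\Phi''|D|^2]\,ds+N\theta J.
\end{equation}
We insert \eqref{eq:gain}--\eqref{eq:Bterm} into \eqref{eq:afterparts}. The terms with $|\nabla z|^2$ cancel, and $F(s_0)\leq N_2V$ by Lemma \ref{lem:V}. Hence
$$
\int\rho\mathcal D\,ds\leq\int\rho\Psi'I[u^{2\kappa}\Pi(z)]\,ds+N\theta J+N_2V,
$$
where, by Lemma \ref{lem:Phi} ii) and iii),
\begin{align*}
\Pi(z)&=-\frac\nu2z\Phi'+N(z-1+\epsilon)\Phi'+N(z-1+\epsilon)^2\Phi''\\
&\leq\Big(-\frac\nu2+N(m\delta+\epsilon)\Big)z\Phi'+N\Phi+N\epsilon^2\mathbf 1_{z\leq2}\Phi''.
\end{align*}
Suppose that
\begin{equation}\label{eq:small1}
N(m\delta+\epsilon)\leq\nu/4.
\end{equation}
We consider the three terms separately. Since $u\geq e^s$ and $\rho'\geq0$,
$$
\int\rho\Psi'I[u^{2\kappa}z\Phi']\,ds\geq-\int\rho e^{2\kappa s}\D_s\tilde F\,ds\geq2\kappa\tilde J,\qquad\tilde J:=\int\rho e^{2\kappa s}\tilde F\,ds.
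$$
By \eqref{eq:lev1},
$$
\int\rho\Psi'I[u^{2\kappa}\Phi]\,ds\leq N\theta J.
$$
By \eqref{eq:lev2} and Lemma \ref{lem:V},
$$
\int\rho\Psi'I[u^{2\kappa}\mathbf 1_{z\leq2}\Phi'']\,ds\leq N_1\int_{s_0}^\infty e^{(\eta+2\kappa)s}F(s-1)\,ds\leq N_1J+N_2V.
$$
Altogether,
\begin{equation}\label{eq:drift}
\int\rho\mathcal D\,ds\leq-\frac{\nu\kappa}2\tilde J+(N\theta+N_1\epsilon^2)J+N_2V.
\end{equation}
We now fix $m$ so large that $N\theta\leq\nu\kappa/8$ in \eqref{eq:drift}. Then we fix $\delta$, and after it $\epsilon$, so small that \eqref{eq:small1} holds and $N_1\epsilon^2\leq\nu\kappa/8$. As $\iota\to0$,
$$
\tilde J\to\int\rho e^{2\kappa s}F\,ds\geq J-N_2F(s_0).
$$
So the right-hand side of \eqref{eq:drift} tends to a limit which is at most $-\nu\kappa J/4+N_2V$.

\emph{Step 3: conclusion.} Let $h_t=(t+t_\psi)^{\alpha\eta}$. For fixed $s$, $l$ and $\iota$, apply the product rule to $h_t\tilde F_l$ on $[0,\tau]$ and take expectations. The stochastic integrals are martingales, because $|u|\leq n$ and $\E\|\nabla u\|_2^2<\infty$. For the same reason Fubini's theorem allows us to integrate the result against $\rho(s)\,ds$. We use \eqref{eq:drift}, sum over $l$, and let $\iota\to0$ by bounded convergence. This gives
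$$
\E h_\tau V(u_\tau)\leq\E h_0V(\psi)+\E\int_0^\tau h_t\Big[\Big(\frac{\alpha\eta}{t+t_\psi}+N_2\Big)V-\frac{\nu\kappa}4\sum_lJ_l\Big]dt.
$$
Since $V\geq1$ and $t+t_\psi\leq T+1$, Lemma \ref{lem:V} and Young's inequality bound the square bracket by
$$
\frac{N_2V}{t+t_\psi}-N_2^{-1}V^{1+2\kappa/\eta}\leq N_2(t+t_\psi)^{-1-\eta/(2\kappa)}.
$$
As $\alpha>1/(2\kappa)$, the time integral is at most $N_2$. Also $h_0V(\psi)\leq N_2$, by Lemma \ref{lem:V} and the definition of $t_\psi$. It remains to recall that $|(u_\tau)_+|_p^\eta\leq N_2V(u_\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $|\psi|_\infty\leq n_0$. Since $|g|^2\leq N(1+|r|^{2\gamma})$, Assumption \ref{as:kha} remains true with some $\eta''>\eta$ in place of $\eta$, with $\nu/2$ in place of $\nu$ and with a larger $K$. Fix $\eta'\in(\eta,\eta'')$ and $\alpha'\in(1/(2\kappa),\alpha)$, and take $p$ from Lemma \ref{lem:sup}. The process
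$$
S^n_t=\sup_{t'\leq t}(t'+t_\psi)^{\alpha'}|u^n_{t'}|_p
$$
is continuous, and $S^n_0\leq|Q|^{1/p}$. For $H>|Q|^{1/p}$ let $\tau_{n,H}=\inf\{t:S^n_t\geq H\}\wedge T$. Proposition \ref{prop:Lp}, applied with $\eta''$, $\alpha'$ and $\tau_n\wedge\tau_{n,H}$, gives
\begin{equation}\label{eq:tail}
P(S^n_{\tau_n}\geq H)\leq NH^{-\eta''}.
\end{equation}
Hence $\E(S^n_{\tau_n})^{\eta'}\leq N$, and by Lemma \ref{lem:sup}
\begin{equation}\label{eq:uniform}
\E\sup_{t\leq\tau_n}\big((t+t_\psi)^\alpha|u^n_t|_\infty\big)^\eta\leq N.
\end{equation}
If $\tau_n<T$ and $S^n_{\tau_n}<H$, then $\tau_n<\tau_{n,H}$, and so $|u^n_t|_\infty>n$ for some $t\leq\tau_{n,H}$. By \eqref{eq:tail} and Lemma \ref{lem:sup} with $\tau=\tau_{n,H}$,
$$
P(\tau_n<T)\leq NH^{-\eta''}+N(1+n_0)^{2\kappa\alpha\eta}(1+H^{\eta'})n^{-\eta}.
$$
Letting first $n$ and then $H$ tend to infinity, we see that almost surely $\tau_n=T$ for large $n$. So the process equal to $u^n$ on each $[0,\tau_n]$ is a solution, and \eqref{eq:main} follows from \eqref{eq:uniform}. Any solution agrees with $u^n$ until its supremum norm exceeds $n$, which proves uniqueness.

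For general $\psi$ we apply this to $\psi\mathbf 1_{|\psi|_\infty\leq n_0}$. The resulting solutions are consistent on the $\mathscr F_0$-measurable events $\{|\psi|_\infty\leq n_0\}$, which exhaust $\Omega$ up to a null set. Since the constant in \eqref{eq:uniform} does not depend on $n_0$, monotone convergence completes the proof.
\end{proof}

\section{The Stochastic Heat Equation}\label{sec:she}

We now study the explosion of
\begin{equation}\label{SHEc}
du_t=(\Delta u_t+c|u_t|^{\vartheta-1}u_t)\,dt+|u_t|^\gamma\,dW_t,\qquad u_0=\psi,
\end{equation}
on $Q$, with zero boundary values. Here $c\geq0$ and $\vartheta,\gamma>1$. The initial condition $\psi\in C(\bar Q)$ is deterministic, non-negative, not identically zero, and vanishes on $\D Q$. The noise has the covariance kernel $R$, in the sense that
$$
d\langle W(\phi),W(\phi')\rangle_t=\mathcal R(\phi,\phi')\,dt,\qquad\mathcal R(\phi,\phi')=\int_Q\int_Q\phi(x)R(x,y)\phi'(y)\,dx\,dy.
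$$
Two kinds of noise are considered. The first is $dW=e^k\,dw^k$ with a predictable $\ell_2$-valued $e$ such that $|e|\equiv1$. Then $R(x,y)=e(x)\cdot e(y)$. Every homogeneous noise with continuous covariance and unit variance has this form, with a continuous $e=e(x)$. The second kind is described by the following condition.

\begin{assumption}\label{as:riesz}
$W$ is Gaussian, and $R$ is a deterministic non-negative definite kernel. For some $0<\beta<\min\{2,d\}$,
$$
K^{-1}|x-y|^{-\beta}\leq R(x,y)\leq K|x-y|^{-\beta},\qquad x,y\in Q.
$$
\end{assumption}

In both cases the local theory is standard (see \cite{Dal}, \cite{Kot}, \cite{SZ}). The equations truncated at level $n$ have unique solutions, which are continuous and non-negative. They are consistent up to the times at which they reach the level $n$. This defines $u$ on $[0,\zeta)$, where the \emph{explosion time} $\zeta$ is the limit of these times. On this interval, for $\phi\in C^2_c(Q)$,
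\begin{equation}\label{eq:weak}
\begin{gathered}
d(u_t,\phi)=\big[(u_t,\Delta\phi)+c(u_t^\vartheta,\phi)\big]dt+dm^\phi_t,\\
d\langle m^\phi,m^{\phi'}\rangle_t=\mathcal R(\phi u_t^\gamma,\phi'u_t^\gamma)\,dt,
\end{gathered}
\end{equation}
with continuous local martingales $m^\phi$.

\begin{theorem}\label{thm:feller}
Let $dW=e^k\,dw^k$, where $e:\bar Q\to\ell_2$ is continuous and $|e|\equiv1$.
\begin{enumerate}[i)]
\item Suppose that $c=0$, or that $\vartheta<2\gamma-1$, or that $\vartheta=2\gamma-1$ and $c<1/2$. Then $\zeta=\infty$ almost surely.
\item Suppose that $\vartheta>2\gamma-1$ and $c>0$, or that $\vartheta=2\gamma-1$ and $c>1/2$. Then $P(\zeta<T)>0$ for every $T>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:riesz}
Let Assumption \ref{as:riesz} hold and let $\gamma>1+(2-\beta)/(2d)$. Then $P(\zeta<T)>0$ for every $T>0$ and every $c\geq0$.
\end{theorem}

\begin{theorem}\label{thm:measurable}
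Let $c=0$, $\gamma>1+1/d$ and $T>0$. There is a $\mathscr P\times\mathscr B(Q)$-measurable $\ell_2$-valued function $e$ with $|e|\equiv1$ such that $P(\zeta<T)>0$ for $dW=e^k\,dw^k$. In particular, Theorem \ref{thm:main} is false without Assumption \ref{as:fg} ii).
\end{theorem}

\begin{remark}
By Feller's test, the positive solutions of $dy=cy^\vartheta dt+y^\gamma dw$ explode with positive probability exactly under the conditions of Theorem \ref{thm:feller} ii). The only case not decided by that theorem is $\vartheta=2\gamma-1$, $c=1/2$. We also do not treat noises whose variance vanishes at some points, or covariances with a logarithmic singularity.
\end{remark}

For the first kind of noise we set $\beta=0$. In all cases let
$$
\varrho=\frac{2-\beta}{2\kappa}>0.
$$
The condition $\gamma>\gamma_c$, with $\gamma_c$ from \eqref{gammac}, is equivalent to $\varrho<d$. Let $\phi$ be the multiple of $(1-|x|^2)_+^4$ with unit integral. Its Laplacian is non-negative near the unit sphere, so $\Delta\phi\geq-\mu\phi$ for some $\mu=\mu(d)>0$. For a ball $B$ with centre $x$ and radius $r$, let $2B$ be the concentric ball of radius $2r$, and put
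$$
\phi_B=r^{-d}\phi\big((\cdot-x)/r\big),\qquad X^B(v)=r^\varrho(v,\phi_B).
$$

The proofs are built from the following procedure. Suppose that $2B\subset Q$, that $0<y<H$, and that $X^B(u_s)\geq y$ at a stopping time $s<\zeta$. The ball may be $\mathscr F_s$-measurable with countably many values. The \emph{trial} on $B$ with starting time $s$, initial value $y$ and target $H$ is the process
$$
Y_t=y+r^\varrho\int_s^te^{\mu(t'-s)/r^2}dm^{\phi_B}_{t'}.
$$
It ends when $Y$ hits $0$ or $H$, and at the latest at time $s+r^2$. It \emph{succeeds} if it ends before $\zeta$ with $Y=H$. It is \emph{interrupted} if it does not end before $\zeta$, and we then stop it at $\zeta$; the limit exists because $Y$ is bounded. The stopped process is a martingale, and $\E(\langle Y\rangle_\infty|\mathscr F_s)\leq H^2$. By \eqref{eq:weak} and $\Delta\phi_B\geq-\mu r^{-2}\phi_B$, we have $e^{\mu(t-s)/r^2}X^B(u_t)\geq Y_t$. So during the trial
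\begin{equation}\label{eq:XY}
X^B(u_t)\geq e^{-\mu}Y_t.
\end{equation}

\begin{lemma}\label{lem:trial}
Suppose that during the trial $R\geq K^{-1}(2r)^{-\beta}$ on $B\times B$. Then there is a predictable process $h$ with values in $[0,1]$ such that, with $Z=\int h\,dY$ taken over the trial,
\begin{equation}\label{eq:trial}
H\,\mathbf 1_{\{\text{the trial succeeds or is interrupted}\}}\geq\pi(y)+Z.
\end{equation}
Here $\pi(y)>0$ depends only on $y,d,K,\beta,\gamma$. In particular, given $\mathscr F_s$, the event in \eqref{eq:trial} has probability at least $\pi(y)/H$.
\end{lemma}

\begin{proof}
By Jensen's inequality, the identity $2\kappa\varrho+\beta=2$ and \eqref{eq:XY},
$$
\frac{d\langle Y\rangle_t}{dt}\geq K^{-1}(2r)^{-\beta}r^{2\varrho}(u_t,\phi_B)^{2\gamma}\geq c_0r^{-2}Y_t^{2\gamma},\qquad c_0=K^{-1}2^{-\beta}e^{-2\gamma\mu}.
$$
For $0\leq t<1$ and $y>0$ let
$$
\Lambda(t,y)=\frac{y}{\Gamma(q)}\int_\xi^\infty x^{q-1}e^{-x}dx,\qquad q=\frac1{2\kappa},\quad\xi=\frac1{2c_0\kappa^2(1-t)y^{2\kappa}},
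$$
and let $\Lambda=0$ if $t=1$ or $y=0$. (This is the known formula for the loss of expectation of the strict local martingale $dy=\sqrt{c_0}\,y^\gamma dw$, cf.\ \cite{EM}.) The function $\Lambda$ is smooth on $[0,1]\times[0,\infty)$, and
$$
\D_t\Lambda=-\frac{y\,\xi^qe^{-\xi}}{(1-t)\Gamma(q)},\qquad\D_y^2\Lambda=\frac{4\kappa^2\xi^{q+1}e^{-\xi}}{y\,\Gamma(q)}\geq0.
$$
Thus $\D_t\Lambda+\frac12c_0y^{2\gamma}\D_y^2\Lambda=0$. Convexity and $0\leq\Lambda\leq y$ give $0\leq\D_y\Lambda\leq1$. By It\^o's formula $\Lambda((t-s)/r^2,Y_t)$ has a non-negative drift. Its final value is therefore at least $\pi(y)+Z$, with $\pi(y)=\Lambda(0,y)$ and $h=\D_y\Lambda$. This value is at most $H$, and it is zero unless the trial succeeds or is interrupted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:feller}]
In the cases listed in i), Assumption \ref{as:kha} holds for small $\eta>0$. So i) follows from Theorem \ref{thm:main}, as $T$ is arbitrary.

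For ii) we use the test function method of \cite{Kap}. Choose a ball $B$ with $2B\subset Q$ and $(\psi,\phi_B)>0$, so small that $2r^2<T$ and $R\geq1/2$ on $B\times B$. Put $\xi_t=(u_t,\phi_B)$. Since $|R|\leq1$,
$$
d\langle\xi\rangle_t\leq(u_t^\gamma,\phi_B)^2dt\leq\xi_t(u_t^{2\gamma-1},\phi_B)\,dt.
$$
There is an $\varepsilon\in(0,\kappa)$ such that $cv^\vartheta\geq(\frac12+\varepsilon)v^{2\gamma-1}-Nv$ for all $v\geq0$. Hence, with $N$ depending on $r$, the drift of $\xi^{-\varepsilon}$ is at most
$$
-\varepsilon\xi^{-\varepsilon-1}\Big(\frac\varepsilon2(u^{2\gamma-1},\phi_B)-N\xi\Big)\leq-\varepsilon\xi^{-\varepsilon}\Big(\frac\varepsilon2\xi^{2\kappa}-N\Big).
$$
This is at most $-1$ when $\xi\geq H_1$, for a large constant $H_1$. Fix $H_2>H_1$ with $H_2^{-\varepsilon}<\min\{H_1^{-\varepsilon},r^2\}$. By Lemma \ref{lem:trial} and \eqref{eq:XY}, with positive probability either $\zeta\leq r^2$, or $\xi_s\geq H_2$ at a stopping time $s\leq r^2$. In the second case $\xi_t^{-\varepsilon}+t-s$ is a non-negative supermartingale from time $s$ until the first of $s+r^2$, $\zeta$ and the hitting time of $H_1$. On $\{\zeta>2r^2\}$ its final value is at least $\min\{H_1^{-\varepsilon},r^2\}$. So this event has conditional probability less than one.
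\end{proof}

\begin{remark}\label{rem:moment}
In the setting of Theorem \ref{thm:feller} i), Lemma \ref{lem:trial} and \eqref{eq:XY} give $P(\|u\|_\infty\geq H)\geq1/(NH)$ for large $H$. Thus $\E\|u\|_\infty=\infty$, and for $c=0$ the range $\eta<1$ obtained from Theorem \ref{thm:main} is optimal.
\end{remark}

By Lemma \ref{lem:trial}, an uninterrupted trial succeeds with probability of order $1/H$ or more. If $\varrho<d$, the next lemma shows that a success allows us to start many more than $H$ new trials. Let $\mathscr C$ be the countable family of balls which have the centre of a dyadic cube and radius $\sqrt d$ times its side.

\begin{lemma}\label{lem:children}
Let $\varrho<d$. There are $H_*$ and $c_*>0$, depending only on $d$ and $\varrho$, with the following property. Let $B$ have radius $r$, let $2B\subset Q$, and let $v\geq0$ be bounded, with $X^B(v)\geq H\geq H_*$. Then there are at least $c_*H^{d/\varrho}$ balls $B'\in\mathscr C$ of radius at most $r/2$ such that $X^{B'}(v)\geq1$ and the balls $2B'$ are disjoint and contained in $2B$.
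\end{lemma}

\begin{proof}
Call a dyadic cube $C$ of side $a$ heavy if $\int_{C\cap B}v\,dx\geq N_0a^{d-\varrho}$, and light otherwise. The cube lies in the concentric half of its ball $B'\in\mathscr C$. So we can fix $N_0=N_0(d,\varrho)$ such that $X^{B'}(v)\geq1$ for every heavy cube. Let $n(a)$ be the number of heavy cubes of side $a$. Since $v$ is bounded and $\varrho>0$, we have $n(a)=0$ for small $a$.

Let $a_0\leq r$ be dyadic. Every point of $B$ lies in a light cube of side $a_0$, or in a light child of a heavy cube of side at most $a_0$. Consequently
\begin{align*}
Hr^{d-\varrho}\leq N\int_Bv\,dx&\leq Nr^da_0^{-\varrho}+N\sum_{a\leq a_0}n(a)a^{d-\varrho}\\
&\leq Nr^da_0^{-\varrho}+Na_0^{d-\varrho}\max_{a\leq a_0}n(a).
\end{align*}
Choose $a_0$ comparable to $H^{-1/\varrho}r$ in such a way that the first term on the right is at most $Hr^{d-\varrho}/2$. For large $H$ we have $3\sqrt d\,a_0\leq r$, and we conclude that $n(a)\geq H^{d/\varrho}/N$ for some $a\leq a_0$. The balls of these cubes have radius at most $r/2$, and their doubles lie in $2B$. A proportion of them that depends only on $d$ can be selected so that the doubles are disjoint.
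\end{proof}

Under Assumption \ref{as:riesz} the trials on different balls are not independent. The following bound, which holds whatever the size and shape of the solution, replaces independence.

\begin{lemma}\label{lem:orth}
Let Assumption \ref{as:riesz} hold. Let $B_1,\dots,B_n$ be balls in $Q$ with disjoint doubles, and let $v_l\geq0$ be bounded functions vanishing outside $B_l$. Then, with $N=N(d,K)$,
$$
\mathcal R\Big(\sum_lv_l,\sum_lv_l\Big)\leq Nn^{1-\beta/(8d)}\sum_l\mathcal R(v_l,v_l).
$$
\end{lemma}

\begin{proof}
Let $x_l$ and $r_l$ be the centres and radii. Then $\mathcal R(v_l,v_l)\geq K^{-1}(2r_l)^{-\beta}|v_l|_1^2$. For $l\neq l'$ the distance between $B_l$ and $B_{l'}$ is at least $|x_l-x_{l'}|/2$. Therefore
$$
\mathcal R(v_l,v_{l'})\leq Nq_{ll'}^{\beta/2}\big(\mathcal R(v_l,v_l)+\mathcal R(v_{l'},v_{l'})\big),\qquad q_{ll'}=\frac{r_lr_{l'}}{|x_l-x_{l'}|^2}\leq1.
$$
Fix $l$ and $\varepsilon\in(0,1]$. Since $|x_l-x_{l'}|\geq r_l\vee r_{l'}$, the inequality $q_{ll'}\geq\varepsilon$ implies $r_{l'}\geq\varepsilon r_l$ and $|x_l-x_{l'}|\leq r_l/\varepsilon$. By comparing volumes, this can hold for at most $N\varepsilon^{-2d}$ indices $l'$. Hence $\sum_{l'\neq l}q_{ll'}^{\beta/2}\leq N\varepsilon^{-2d}+n\varepsilon^{\beta/2}$. The choice $\varepsilon=n^{-1/(4d)}$ gives the result.
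\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:riesz}]
We have $\varrho<d$. Put $\pi_1=\pi(1)$, and fix $H>1$ so large that
\begin{equation}\label{eq:H}
e^{-\mu}H\geq H_*,\qquad c_*(e^{-\mu}H)^{d/\varrho}\geq4H/\pi_1.
\end{equation}
Let $n_j=2^jn_0$, where the integer $n_0$ will be chosen below. Take a ball $B\in\mathscr C$ of radius $r$ such that $2B\subset Q$, $2r^2<T$ and $y_0:=X^B(\psi)>0$.

We organise trials into generations. At time zero we start a preliminary trial on $B$ with initial value $y_0$. Its target is so large that, on success, \eqref{eq:XY} and Lemma \ref{lem:children} provide $n_0$ balls. At the moment of this success we start trials on these balls, and they form generation $0$. These and all later trials have initial value $1$ and target $H$. When a trial of generation $j$ succeeds, Lemma \ref{lem:children} and \eqref{eq:H} provide at least $4H/\pi_1$ new balls. At that moment we start trials of generation $j+1$ on them, but only until this generation has $n_{j+1}$ members in total. We then call it \emph{full}. All selections, and all ties in time, are resolved by a fixed enumeration of $\mathscr C$ and of its finite subsets. In this way each trial starts at a stopping time, on a ball that is known at that time.

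By induction, the balls of generation $j$ have disjoint doubles and radii at most $2^{-j-1}r$. In particular no trial lasts beyond the time $r^2\sum_{j\geq0}4^{-j}<2r^2$. When a trial of generation $j$ starts,
\begin{equation}\label{eq:high}
|u_t|_\infty\geq(2^{-j-1}r)^{-\varrho}.
\end{equation}

Let $\Omega_0$ be the event that the preliminary trial succeeds. If $P(\Omega_0)=0$, then by Lemma \ref{lem:trial} this trial is interrupted with positive probability, and there is nothing more to prove. So assume that $P(\Omega_0)>0$. Let $Z_j$ be the sum of the variables $Z$ from Lemma \ref{lem:trial} over the trials of generation $j$. It is the terminal value of a sum of at most $n_j$ martingales. At each time, their integrands with respect to $W$ are non-negative and are supported in balls with disjoint doubles. By \eqref{eq:weak} and Lemma \ref{lem:orth}, the quadratic variation of the sum is at most $Nn_j^{1-\beta/(8d)}$ times the sum of the quadratic variations. Each of the latter has conditional expectation at most $H^2$. Hence
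\begin{equation}\label{eq:variance}
\E(Z_j^2\,|\,\Omega_0)\leq NH^2n_j^{2-\varepsilon},\qquad\varepsilon=\beta/(8d).
\end{equation}
By Chebyshev's inequality, for $n_0$ large enough,
\begin{equation}\label{eq:cheb}
P\big(Z_j<-\pi_1n_j/2\text{ for some }j\,\big|\,\Omega_0\big)\leq NH^2\pi_1^{-2}\sum_{j\geq0}n_j^{-\varepsilon}\leq\frac12.
\end{equation}

Consider an outcome in $\Omega_0$ for which $Z_j\geq-\pi_1n_j/2$ for all $j$, and suppose that $\zeta>2r^2$. Then no trial is interrupted. If generation $j$ is full, summing \eqref{eq:trial} shows that it contains at least $\pi_1n_j/(2H)$ successes. They provide at least $2n_j=n_{j+1}$ balls, so generation $j+1$ is full. Generation $0$ is full, and hence all generations are. By \eqref{eq:high}, $u$ is unbounded on $[0,2r^2]\times Q$, which contradicts $\zeta>2r^2$. We conclude from \eqref{eq:cheb} that $P(\zeta\leq2r^2)\geq P(\Omega_0)/2>0$.
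\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measurable}]
Now $\beta=0$, and again $\varrho<d$. We use the system of trials from the previous proof, and construct the noise along with it. Label the unit vectors of $\ell_2$ as $\mathbf e_0$ and $\mathbf e_B$, $B\in\mathscr C$. Trials that run at the same time have disjoint balls, because a trial has ended when its descendants start. We want to have $e_t(x)=\mathbf e_B$ if $x\in B$ and a trial is running on $B$ at time $t$, and $e_t(x)=\mathbf e_0$ otherwise.

Such an $e$ is defined recursively. Let $s_0=0$, and suppose that $e$, $u$ and the trials have been constructed up to a stopping time $s_l$. Choose $e$ according to the trials that are to run after $s_l$, keep it constant in time, and solve the equation. Let $s_{l+1}$ be the next time at which a trial ends, with $s_{l+1}=\infty$ if none ends before the explosion. This defines $e$ on $(s_l,s_{l+1}]$. After $\lim_ls_l$ put $e=\mathbf e_0$. Then $e$ is predictable and $|e|\equiv1$. By uniqueness, the solution for this $e$ agrees up to each $s_l$ with the one just constructed. If $\lim_ls_l<\infty$, then infinitely many trials have been started. Each generation is finite, so \eqref{eq:high} gives $\zeta\leq\lim_ls_l$. Thus $e$ has the required form on all of $(0,\zeta)$.

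During a trial on $B$ we have $R=1$ on $B\times B$, so Lemma \ref{lem:trial} applies. The martingales of different trials are orthogonal, so \eqref{eq:variance} holds with $\varepsilon=1$. The rest of the proof of Theorem \ref{thm:riesz} is unchanged and gives $P(\zeta<T)>0$. Finally, $f=0$ and $g_t(x,r)=|r|^\gamma e_t(x)$ satisfy all assumptions of Theorem \ref{thm:main} except Assumption \ref{as:fg} ii), while a solution in the sense of Definition \ref{def:sol} would force $\zeta\geq T$.
\end{proof}

\end{document}
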